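\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\bs}{\mathbf{s}}\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}\newcommand{\by}{\mathbf{y}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Eq}{\mathsf{Eq}}\newcommand{\Le}{\mathsf{Le}}
\newcommand{\New}{\mathsf{New}}\newcommand{\Cross}{\mathsf{Cross}}
\newcommand{\Sub}{\mathsf{Sub}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\poly}{poly}

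\begin{document}

\title{Reconstruction of Multiple Strings of Arbitrary Weights from Their Prefix-Suffix Compositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the reconstruction of $h$ binary strings of length $n$ from the pooled compositions of their prefixes and suffixes, a problem arising in polymer-based data storage. Unique reconstruction up to reversal was characterized by Ye and Elishco for one string, and by Yang and Chen for strings of one common weight. We remove the assumption on the weights and obtain a dichotomy. With at most two distinct weights, every failure of uniqueness is caused by one or two strings of an explicit form. With any fixed pattern of three or more weights, including three consecutive weights, the smallest obstruction can be arbitrarily large, and deciding uniqueness is coNP-complete. For $k$ distinct weights, we give a criterion and a counting formula that can be evaluated in time $(2k)^{2h}\poly(n,h)$.

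We also show that almost every tuple of $h$ uniquely reconstructible strings is uniquely reconstructible if $h\ll(n/\log n)^{1/4}$, and almost none is if $h\gg(n/\log n)^{1/4}$. For every fixed $h$, we find the largest number of tuples with the same compositions up to a constant factor. As an application, we construct a code for $h$ jointly encoded strings whose size is optimal up to a factor $1+o(1)$.
\end{abstract}

\section{Introduction}
A synthetic polymer built from two monomers of different masses stores a binary string. It is read by a mass spectrometer, which reveals how many zeros and ones each fragment contains, but not their order. Acharya et al.~\cite{ADMOP} studied reconstruction when the compositions of all substrings are available. Gabrys, Pattabiraman and Milenkovic~\cite{GPM} introduced the model in which only prefixes and suffixes are observed and several strings are read together. They constructed codes of asymptotic rate $1/h$ in which any $h$ distinct codewords can be recovered.

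Ye and Elishco~\cite{YE} determined which single strings are uniquely reconstructible up to reversal in this model. They counted the strings having the same prefix-suffix compositions as a given one, and showed that the maximum of this count is $2^{\lfloor(n+2)/4\rfloor}$. They also asked for an extension of their results to several strings. Yang and Chen~\cite{YC} extended the characterization to $h$ strings of the same weight, and gave reconstruction algorithms for that case. Chen~\cite{Chen} later constructed error-correcting codes and a joint encoding of $h$ strings.

The analysis in~\cite{YC} relies on a reflection symmetry shared by all the strings, which is lost when their weights differ. To our knowledge, no characterization was known beyond one weight. We call a tuple of $h$ strings a \emph{mixture} and consider the following questions, modeled on those of~\cite{YE}.
\begin{description}
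\item[Question 1:] When does unique reconstruction fail for a mixture of arbitrary weights?
\item[Question 2:] For which sets of weights can this be tested efficiently, or by inspecting a bounded number of strings at a time?
\item[Question 3:] How many mixtures are uniquely reconstructible?
\item[Question 4:] How many mixtures have the same compositions as a given one, and how large can this number be?
\item[Question 5:] How large can a code consisting of mixtures be?
\end{description}

Our main result is a complete answer to Question 2. The criterion of~\cite{YE,YC} extends to two weights (Theorem~\ref{thm:special}). For every pattern of three or more weights, no criterion involving boundedly many strings exists, and the problem is coNP-complete (Theorem~\ref{thm:hard}). Question 1 is answered by Theorem~\ref{thm:general}, whose criterion can be checked in polynomial time for every fixed $h$. Under the exponential time hypothesis, a running time exponential in $h$ cannot be avoided.

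Our method is to view the compositions of lengths $j$ and $n-j$ as the row and column sums of an array that evolves with $j$. We use the swaps of~\cite{YE,YC}, and the classical idea of switching along cycles in an array with given line sums~\cite{Ryser}. Hardness results for other problems on line sums appear in~\cite{GGP,AG}. Our reduction does not use them.

Section~\ref{sec:pre} fixes the notation. Sections~\ref{sec:not} and~\ref{sec:hard} answer Questions 1 and 2. Section~\ref{sec:unique} gives an asymptotic answer to Question 3 and finds the threshold in $h$ at which it stops being valid. Section~\ref{sec:equiv} treats Question 4, and Section~\ref{sec:codes} answers Question 5 asymptotically below the same threshold. Section~\ref{sec:concl} lists some remaining problems.

\section{Preliminaries}\label{sec:pre}
Throughout, $m\triangleq\lfloor n/2\rfloor$. For $\bs=s_1\cdots s_n\in\{0,1\}^n$, we write $\wt(\bs)$ for its Hamming weight, $\bs_1^j$ for its prefix of length $j$, and $\bs^*$ for its reversal. Two strings have the same \emph{composition} if they have the same length and weight.

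A \emph{mixture} $H$ is an ordered tuple of $h$ strings of length $n$, not necessarily distinct. Its \emph{readings} are its $h$ members and their $h$ reversals, regarded as $2h$ labeled objects. For $0\le j\le n$, let $A_j$ be the multiset of the numbers $\wt(\br_1^j)$, where $\br$ runs over the readings. We identify the prefix-suffix composition multiset of $H$ with $\cM(H)\triangleq(A_0,\ldots,A_n)$.

\begin{definition}
Write $H\sim H'$ if $\cM(H)=\cM(H')$, and let $E(H)\triangleq\{H':H'\sim H\}$. Write $H\equiv H'$ if $H'$ arises from $H$ by permuting the members and reversing some of them. We call $H$ \emph{uniquely reconstructible} (up to reversal) if $H'\sim H$ implies $H'\equiv H$.
\end{definition}
Clearly, every submixture of a uniquely reconstructible mixture is uniquely reconstructible.

A \emph{particle} is a pair of integers $(a,w)$. It has \emph{weight} $w$, \emph{row} $a$ and \emph{column} $w-a$. To \emph{raise} it is to replace it by $(a+1,w)$. Two multisets of particles are \emph{alike} if they have the same multiset of rows and the same multiset of columns.

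At \emph{level} $j$, a reading $\br$ has the particle $(\wt(\br_1^j),\wt(\br))$. Let $K_j(H)$ be the multiset of these $2h$ particles. We call $(K_0(H),\ldots,K_m(H))$ the \emph{trajectory} of $H$. It is the same for all $H'\equiv H$. The rows of $K_j(H)$ form $A_j$ and its columns form $A_{n-j}$. Hence
\begin{equation}\label{eq:alike}
H\sim H'\iff K_j(H)\text{ and }K_j(H')\text{ are alike for all }0\le j\le m.
\end{equation}

\begin{lemma}\label{lem:step}
Let $K$ and $L$ be alike. Obtain $K'$ from $K$ by raising a submultiset $S$, and $L'$ from $L$ by raising a submultiset $S'$. Then $K'$ and $L'$ are alike if and only if $S$ and $S'$ are alike.
\end{lemma}
\begin{IEEEproof}
Put $\rho_K\triangleq\sum_{(a,w)\in K}x^a$ and $\gamma_K\triangleq\sum_{(a,w)\in K}x^{w-a}$. Then
\begin{equation}\label{eq:step}
\rho_{K'}-\rho_K=(x-1)\rho_S,\qquad \gamma_{K'}-\gamma_K=(x^{-1}-1)\gamma_S,
\end{equation}
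and the same identities hold for $L$, $L'$ and $S'$.
\end{IEEEproof}

We call $(a,w)$ and $(a',w)$ \emph{mates} if $w-a-a'\in\{0,n-2m\}$. At level $m$, the particles of a string and of its reversal are mates.

\begin{lemma}\label{lem:mates}
A finite multiset of particles can be split into pairs of mates in at most one way.
\end{lemma}
\begin{IEEEproof}
Fix $w$ and join mates by edges. If $n$ is even, every particle has exactly one mate. If $n$ is odd, the graph is a one-way infinite path with a loop at its end. The number of pairs on each edge is then forced, starting from the particle farthest from the loop.
\end{IEEEproof}

\section{Mixtures that cannot be uniquely reconstructed}\label{sec:not}
We first describe the mixtures with a given trajectory. A \emph{swap} takes two readings that have the same particle at some level $j\le m$ and exchanges their prefixes of length $j$, modifying the underlying members accordingly. A swap preserves the trajectory.

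\begin{definition}\label{def:simple}
A mixture has a \emph{simple obstruction} if one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item Some member equals $\bu\bx\bv^*$, where $\bu\ne\bv$ have the same composition and $\bx\ne\bx^*$.
\item Two readings of different members equal $\bu\bv$ and $\bu'\bv'$, where $\bu\ne\bu'$ have the same composition and $\bv\ne\bv'$ have the same composition.
\end{enumerate}
\end{definition}
Obstruction (a) is the one found in~\cite{YE}, and (b) is the additional one found in~\cite{YC}.

\begin{lemma}\label{lem:simple}
Some swap turns $H$ into a mixture $H'\not\equiv H$ if and only if $H$ has a simple obstruction.
\end{lemma}
\begin{IEEEproof}
A swap between the two readings of $\bs=\bu\bx\bv^*$ produces $\bv\bx\bu^*$. This equals $\bs$ exactly when $\bu=\bv$, and it equals $\bs^*$ exactly when $\bx=\bx^*$.

Now let $\bs=\bu\bv$ and $\bt=\bu'\bv'$ be readings of different members, with $|\bu|=|\bu'|\le m$. In (b), this bound on the length can be arranged by reversing both readings. The swap produces $\bu'\bv$ and $\bu\bv'$. If $\bu=\bu'$ or $\bv=\bv'$, the pair is unchanged up to order. Otherwise neither new string is $\bs$ or $\bt$, so $H'\equiv H$ would require $\{\bu'\bv,\bu\bv'\}=\{\bs^*,\bt^*\}$. Since $|\bu|\le|\bv|$, the strings $\bs^*$ and $(\bu'\bv)^*$ have the same prefix $\by$ of length $|\bu|$. If $\bu'\bv=\bs^*$, then $\bu'=\by=\bu$. If $\bu\bv'=\bs^*$ and $\bu'\bv=\bt^*$, then $\bu=\by=\bu'$. Both cases contradict $\bu\ne\bu'$.
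\end{IEEEproof}

For a trajectory $L=(L_0,\ldots,L_m)$, let $L_j(p)$ be the multiplicity of the particle $p$ in $L_j$. Let $L_j^+(p)$ be the number of readings that have particle $p$ at level $j$ and $j$th symbol $1$. By \eqref{eq:step}, applied to each weight separately, $L_j^+(p)$ depends only on $L$.

\begin{lemma}\label{lem:connect}
If $H$ has no simple obstruction and $H'$ has the same trajectory as $H$, then $H'\equiv H$.
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{lem:mates}, after permuting and reversing members of $H'$, corresponding readings of $H$ and $H'$ have the same particle at level $m$. Suppose that they agree at levels $j,\ldots,m$. In both mixtures, exactly $L_j^+(p)$ of the readings with particle $p$ at level $j$ have $j$th symbol $1$. For each $p$, we permute the length-$j$ prefixes among these readings of $H$ so that the $j$th symbols match those of $H'$. This is a sequence of swaps, and it gives agreement at level $j-1$ as well. Agreement at all levels means that the mixtures are equal. Having no simple obstruction is invariant under $\equiv$, so by Lemma~\ref{lem:simple} none of the swaps leaves the $\equiv$-class of $H$.
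\end{IEEEproof}

\subsection{A Special Case}
Let $G_j(H)$ be the simple bipartite graph on rows and columns which has one edge for each distinct particle of $K_j(H)$. We call $H$ \emph{acyclic} if $G_j(H)$ is a forest for all $j<m$.

\begin{lemma}\label{lem:two}
Adjacent edges of $G_j(H)$ have different weights, and every cycle contains at least three weights.
\end{lemma}
\begin{IEEEproof}
A particle is determined by its weight together with its row or its column. This gives the first claim. A cycle of length $2\ell$ with only two weights $w\ne w'$ would therefore alternate between them. Summing all its rows and columns in two ways would give $\ell w=\ell w'$.
\end{IEEEproof}

\begin{theorem}\label{thm:special}
Let $H$ have at most two distinct weights or, more generally, be acyclic. Then $H$ fails to be uniquely reconstructible if and only if it has a simple obstruction. Moreover, all mixtures in $E(H)$ have the same trajectory, which can be computed from $\cM(H)$ in time $\poly(n,h)$.
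\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{lem:two}, a mixture with at most two weights is acyclic. The multiset $K_0$ is determined by $A_n$. Suppose that $K_j$ is determined, where $j<m$. By \eqref{eq:step}, $\cM(H)$ gives the rows and columns of the submultiset $S\subseteq K_j$ raised in the next step. Thus $S$ assigns multiplicities to the edges of the forest $G_j(H)$, with a known sum at every vertex. Removing leaves one at a time determines $S$, and hence $K_{j+1}$. This proves the second claim. The first follows from Lemmas~\ref{lem:simple} and~\ref{lem:connect}.
\end{IEEEproof}

\subsection{The General Case}
With three weights, simple obstructions no longer account for all ambiguities.

\begin{example}
Let $H=(001001,\,010011,\,101110)$ and $H'=(010001,\,001101,\,110110)$. For both mixtures, $A_1,\ldots,A_6$ are
\[
\{0,0,0,1,1,1\},\ \{0,1,1,1,1,2\},\ \{1,1,1,2,2,2\},\ \{1,1,2,2,3,3\},\ \{1,2,2,3,3,4\},\ \{2,2,3,3,4,4\}.
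\]
Thus $H\sim H'$ and $H\not\equiv H'$, although $H$ has no simple obstruction.
\end{example}

\begin{definition}
Let $M=(A_0,\ldots,A_n)$ consist of multisets of $2h$ integers, where $A_0$ contains only zeros. A sequence $L=(L_0,\ldots,L_m)$ of multisets of particles is \emph{admissible} for $M$ if
\begin{enumerate}[label=(\roman*)]
\item each $L_j$ has rows $A_j$ and columns $A_{n-j}$;
\item each $L_{j+1}$ arises from $L_j$ by raising a submultiset;
\item $L_m$ can be split into pairs of mates.
\end{enumerate}
\end{definition}
Let $h_1,h_2,\ldots$ be the multiplicities of the distinct pairs in (iii), and let $e$ be the number of the $h$ pairs that consist of two different particles. Put $\nu(L_m)\triangleq 2^eh!/\prod_ih_i!$.

\begin{theorem}\label{thm:general}
A mixture $H$ fails to be uniquely reconstructible if and only if it has a simple obstruction or $\cM(H)$ has more than one admissible sequence. Furthermore,
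\begin{equation}\label{eq:count}
|E(H)|=\sum_{L\text{ admissible}}\nu(L_m)\prod_{j=1}^m\prod_p\binom{L_j(p)}{L_j^+(p)}.
\end{equation}
If there are $k$ distinct weights, then from $\cM(H)$ one can find a member of $E(H)$, decide uniqueness and compute $|E(H)|$ in time $(2k)^{2h}\poly(n,h)$.
\end{theorem}
\begin{IEEEproof}
The trajectory of every member of $E(H)$ is admissible. Conversely, let $L$ be admissible. Recording when each particle is raised gives $2h$ strings of length $m$. Two such strings $\bu,\bv$ which end in mates of weight $w$ give the string $\bu c\bv^*$, where $c$ is empty for even $n$ and $c=w-\wt(\bu)-\wt(\bv)$ for odd $n$. The resulting mixture has trajectory $L$, so it lies in $E(H)$. The criterion now follows from Lemmas~\ref{lem:simple} and~\ref{lem:connect}.

To specify a mixture with trajectory $L$, first assign the particles of $L_m$ to the readings. By Lemma~\ref{lem:mates}, there are $\nu(L_m)$ ways to do so. Then, for $j=m,\ldots,1$ and each $p$, choose which $L_j^+(p)$ of the $L_j(p)$ readings at $p$ have $j$th symbol $1$. This proves \eqref{eq:count}.

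A candidate for $L_j$ assigns one of $k$ weights to each element of $A_j$. There are at most $k^{2h}$ candidates, each with at most $2^{2h}$ successors. Admissible sequences are paths in this layered graph, so dynamic programming finds one, counts them and evaluates \eqref{eq:count}. Uniqueness depends only on $\cM(H)$, so it suffices to look for simple obstructions in the mixture found.
\end{IEEEproof}

For acyclic $H$, the sum in \eqref{eq:count} has one term, and all three tasks take time $\poly(n,h)$. When $A_n$ contains at most two distinct values, the procedure of Theorem~\ref{thm:special} also decides in polynomial time whether a given $M$ comes from a mixture at all.

\section{Mixtures with three or more weights}\label{sec:hard}
Fix a finite set $D$ of at least three integers. A mixture has \emph{pattern} $D$ if its set of weights is a translate $w+D$. In this section we make the admissible sequences of such a mixture simulate a nondeterministic computation, while avoiding simple obstructions. We may assume that $\{-\alpha,0,\beta\}\subseteq D$ with $\alpha,\beta\ge1$. Until the proof of Theorem~\ref{thm:hard}, we use only these three elements and assume $\gcd(\alpha,\beta)=1$. Put $T\triangleq\alpha+\beta\ge2$.

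\subsection{Schedules and Blocks}
We draw the particle $(a,w+d)$ as an \emph{arrow} with tail $a$ and head $a-d$. Its \emph{position} is its tail, and it is a \emph{loop} if $d=0$. Two multisets are alike exactly when they have the same tails and the same heads. This does not involve $w$, which will be chosen last.

A \emph{move} shifts a submultiset of arrows by $+1$ or $-1$. A shift by $-1$ is implemented by raising all other arrows and then moving the origin up by one. A \emph{schedule} is an initial configuration of arrows followed by a sequence of moves. A \emph{run} of the schedule starts from the same configuration. Whenever the schedule shifts $S$, the run shifts, in the same direction, a submultiset of its own configuration which is alike to $S$. If there is no such submultiset, the attempted run is \emph{rejected}. By Lemma~\ref{lem:step}, the runs are exactly the evolutions that remain alike to the schedule. A schedule is \emph{clean} if none of its configurations contains two equal arrows. Runs are not required to be clean.

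To \emph{probe} an arrow is to shift it by one unit and back. A run survives a probe exactly when it contains that arrow, and it is then left unchanged.

The \emph{empty block} $O_p$ consists of loops at $p,\ldots,p+T-1$. The \emph{full block} $F_p$ consists of the arrows
\[
x\to x+\alpha\quad(p\le x<p+\beta),\qquad x\to x-\beta\quad(p+\beta\le x<p+T).
\]

\begin{lemma}\label{lem:block}
The multisets alike to $O_p$ are $O_p$ and $F_p$, and $F_p$ is a single directed cycle.
\end{lemma}
\begin{IEEEproof}
Such a multiset is a permutation of $\{p,\ldots,p+T-1\}$. Each of its arrows other than a loop adds $\alpha$ modulo $T$, and so belongs to $F_p$. Since $\gcd(\alpha,T)=1$, a cycle of such arrows passes through all $T$ points.
\end{IEEEproof}

To \emph{slide} a block is to shift it repeatedly as a whole. When the schedule shifts a block at $p$, a run shifts $O_p$ or $F_p$. If the block covers a position occupied by no other arrow, then the run's arrow at this position decides which of the two it is. In that case the block keeps its content, full or empty.

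We use $2R$ blocks, where $R$ is even. The \emph{home} of block $i$ is at $p=3Ti$. In the schedule, odd blocks are always full and even blocks are always empty. When all blocks are at home, we describe a run by the \emph{counters}
\[
v_i\triangleq\lceil i/2\rceil-\#\{\text{full blocks among the first }i\},\qquad 0\le i\le 2R.
\]
Counter values are \emph{legal} if each counter of odd index exceeds each of its neighbors by $0$ or $1$. In the schedule itself, all counters are zero.

\begin{lemma}\label{lem:instr}
Each of the following instructions is realized by a clean schedule of bounded length, at whose beginning and end all blocks are at home.
\begin{itemize}
\item $\Eq(i)$ rejects unless $v_{i-1}=v_i$.
\item $\Le(i)$ rejects unless $v_{i-1}\le v_{i+1}$.
\item $\New(i)$ replaces $v_i$ by an arbitrary legal value.
\item $\Cross(i)$ is used only for even $i$ with $v_{i-2}=v_{i+2}=0$ and $v_i\ge0$. It acts on the triple $v_{i-1}v_iv_{i+1}$. It rejects $100$, preserves $101$, and replaces any of $000,001,111$ by an arbitrary one of these three.
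\end{itemize}
A run whose counters are all zero before and after an instruction coincides with the schedule throughout that instruction.
\end{lemma}
\begin{IEEEproof}
For $\Eq(i)$, probe the lowest arrow of block $i$ downward. A run survives exactly when this block has its scheduled content, that is, when $v_{i-1}=v_i$.

For $\Le(i)$, slide the even one of blocks $i,i+1$ toward the other until they share exactly one position. Probe the loop at this position, away from the other loops, and slide the block back. A run survives exactly when the two blocks are not both full, that is, when $v_{i-1}\le v_{i+1}$.

For $\New(i)$, slide the even one of blocks $i,i+1$ until the two coincide, and slide it back. The only choice in a run is whether to exchange their contents when they separate. This realizes exactly the legal changes of $v_i$. These three schedules are clean and satisfy the last claim of the lemma.

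For $\Cross(i)$, call blocks $i-1,\ldots,i+2$ by the names $P,Q,P',Q'$, and put the origin at the home of $P$. The possible triples correspond to the following contents:
\[
\begin{array}{c|ccccc}
v_{i-1}v_iv_{i+1}&000&001&111&101&100\\ \hline
PQP'Q'&FOFO&FOOF&OOFF&OFOF&OFFO
\end{array}
\]
The schedule has five steps.
\begin{description}
\item[Step 1:] Slide $Q$ down to $1$, and then slide $P'$ down to $T$.
\item[Step 2:] Lower the loops of $Q$ one at a time, lowest first, by $T+2$ units each.
\item[Step 3:] Slide $Q'$ down to $0$.
\item[Step 4:] Probe the loop at $0$ downward.
\item[Step 5:] Undo the moves of Steps 3, 2 and 1 in reverse order.
\end{description}
In the schedule, $P$ and $P'$ never overlap, and the loops of $Q$ lie at $-T-1,\ldots,-2$ while $Q'$ moves. So the schedule is clean.

Consider a run. Step 1 preserves all contents, since the top position of the moving block is covered by no other block. Step 2 requires a loop at each of $1,\ldots,T$. This rejects $OFFO$, which has no loop at $T$, and accepts the other four cases. Let $W$ consist of the arrows left at $0,\ldots,2T-1$, one at each position. When $Q'$ is shifted from a place $p$, its content can change only if $W$ contains the opposite block at $p$. In that case the two contents may be exchanged.

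In the case $OFOF$, the block $Q'$ is full, and $W$ consists of $F_1$ and loops at $0,T+1,\ldots,2T-1$. There are no $T$ consecutive loops in $W$, so no exchange can occur. The probe finds the loop at $0$, and Step 5 restores $OFOF$.

In the first three cases, $W$ is the union of the blocks $P$ and $P'$, and exactly two of $P,P',Q'$ are full. At least one block of $W$ is thus a cycle of length $T$, so $W$ contains no block at any $p\notin\{0,T\}$. The run therefore has three choices. It may exchange the content of $Q'$ with that of $P'$, then with that of $P$, and then again with that of $P'$. The probe succeeds exactly when $P$ and $Q'$ are not both full, that is, when $P'$ is full after the first choice. This can always be arranged. The last two choices can then leave any one of $P,P',Q'$ empty, and $Q$ returns empty. Finally, suppose that the run starts and ends with $FOFO$. The probe excludes the first exchange, and the final contents exclude the other two. So the run coincides with the schedule.
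\end{IEEEproof}

\subsection{Simulating a Computation}
We call $v_1,v_3,\ldots,v_{2R-1}$ the \emph{registers}. Between the operations below, all counters of even index are zero, so each register holds a bit.

\begin{lemma}\label{lem:reg}
The following operations are realized by clean schedules of bounded length:
\begin{enumerate}[label=(\roman*)]
\item guess a new value for a register;
\item test that a register is zero;
\item test that two adjacent registers are equal;
\item $\Sub$: test that three consecutive registers $(s,z,u)$ satisfy $z\le s\le u$, and replace them by $(s-z,0,u)$.
\end{enumerate}
A run whose registers are all zero before and after an operation coincides with the schedule throughout that operation.
\end{lemma}
\begin{IEEEproof}
Shift the indices so that the registers involved are $v_1,v_3,v_5$. Operations (i) and (ii) are $\New(1)$ and $\Eq(1)$. Operation (iii) is
\[
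\New(2),\ \Eq(2),\ \Eq(3),\ \New(2),\ \Le(1),\ \Le(3).
\]
The first three instructions require $v_1=v_2=v_3$, and the last three reset $v_2$ to zero. Operation (iv) is
\[
\New(2),\ \Eq(3),\ \New(3),\ \Le(4),\ \Cross(2),\ \Le(3),\ \Le(4),\ \New(3),\ \Eq(3).
\]
The first two instructions set $v_2=z$, which is legal exactly when $z\le s$. The next two choose $v_3$ with $z\le v_3\le u$. Then $\Cross(2)$ requires $s\le v_3$ and preserves $v_1-v_2=s-z$. The two tests after it force $v_2=0$ and $v_3\le u$, and the last two instructions reset $v_3$. If $z\le s\le u$, a run survives by taking $v_3=u$ before and after $\Cross(2)$.

If all registers are zero before and after an operation, these descriptions show that all counters are zero between its instructions. The last claim then follows from Lemma~\ref{lem:instr}.
\end{IEEEproof}

\begin{lemma}\label{lem:sat}
Given a 3-CNF formula $\varphi$ with $N$ variables, one can construct in polynomial time a clean schedule with $R=O(N)$, starting with the guess of a bit $t$, with the following properties. Every run ends with all registers zero. The only run with $t=0$ is the schedule itself. A run with $t=1$ exists if and only if $\varphi$ is satisfiable.
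\end{lemma}
\begin{IEEEproof}
We copy a register to a neighbor by a guess and an equality test, and erase a register by a guess and a zero test. Hence the registers can hold a list of bits, in which we may insert a guessed bit anywhere, duplicate or delete an entry, and apply the tests. On such a list, $\Sub$ replaces $(s,z,u)$ by $(s-z,u)$. The last entry will always be $t$, and the other entries are called data.

\emph{Subtraction.} We first implement $(s,z)\mapsto(s-z)$ on adjacent data. Let $z=y_0,y_1,\ldots,y_r$ be the data from $z$ onward. Insert a guessed bit $u_i$ after $y_i$ for each $i<r$, and let $u_r$ denote $t$. For each $1\le i\le r$, do the following twice: duplicate $u_{i-1}$, and apply $\Sub$ to $(u_{i-1},y_i,u_i)$. Each time, $y_i$ is replaced by $u_{i-1}-y_i$. So $y_i$ is restored, and we have tested $y_i\le u_{i-1}\le u_i$. Now apply $\Sub$ to $(s,z,u_0)$ and delete $u_0,\ldots,u_{r-1}$. If $t=1$, this can succeed exactly when $z\le s$, since all $u_i$ may be $1$. If $t=0$, it forces $s=z=0$ and $u_i=0$ for all $i$.

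\emph{Transposition.} Subtraction gives the following operations on adjacent data. We describe their effect when $t=1$.
\begin{enumerate}[label=(\arabic*)]
\item $(s,z)\mapsto(s-z,z)$: duplicate $z$ and subtract.
\item $(p,z)\mapsto(p+z,z)$, provided $p+z\le1$: guess $s$ and form $(s,s,p,z)$. Subtract to get $(s,s-p,z)$, test $s-p=z$, and delete the middle entry.
\item $(x,y)\mapsto(x\oplus y,y)$: guess $q$ and form $(x,y,q,y)$. Using (1), a subtraction and (2), pass through
\[
(x,y-q,q,y),\qquad(x-y+q,q,y),\qquad(x-y+2q,q,y),
\]
and delete $q$. The result is a bit congruent to $x+y$ modulo $2$. The guess $q=y(1-x)$ succeeds.
\item $(x,y)\mapsto(x,x\oplus y)$: append a guessed bit $r$, and apply (3) to get $(x,y\oplus r,r)$. Test $x=y\oplus r$ and delete the middle entry.
\end{enumerate}
Applying (3), (4) and (3) transposes two adjacent data. We can therefore subtract copies of any two entries, including $t$.

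\emph{The program.} Guess $t$ and $x_1,\ldots,x_N$, and compute every $t-x_i$. Give the $i$th positive literal the value $x_i$, and its negation the value $t-x_i$. For each clause, with literal values $\ell_1,\ell_2,\ell_3$, guess $q_1,q_2,q_3$, compute each $\ell_i-q_i$, test that $t-q_1-q_2-q_3=0$, and delete these auxiliary entries. At the end, delete everything. The list always has length $O(N)$.

If $t=1$, the clause tests can be passed exactly when $x_1,\ldots,x_N$ satisfy $\varphi$. Suppose that $t=0$. Every other bit inserted in the list is one of the $u_i$, or it or a copy of it takes part in a subtraction. All these bits are therefore zero, and so all registers are zero between operations. By Lemma~\ref{lem:reg}, the run is the schedule.
\end{IEEEproof}

\subsection{The Dichotomy}
The exponential time hypothesis~\cite{IP} implies that 3-SAT with $N$ variables cannot be solved in time $2^{o(N)}$. We use it only in part (iii) below.

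\begin{theorem}\label{thm:hard}
Let $D$ be any fixed finite set of at least three integers.
\begin{enumerate}[label=(\roman*)]
\item Deciding whether a mixture of pattern $D$ is uniquely reconstructible is coNP-complete.
\item Deciding whether a given $M$ equals $\cM(H)$ for some mixture $H$ of pattern $D$ is NP-complete.
\item Under the exponential time hypothesis, neither problem can be solved in time $2^{o(h)}\poly(n)$.
\item For every $r$, some mixture of pattern $D$ is not uniquely reconstructible, although all its submixtures of at most $r$ strings are.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Membership in coNP and in NP is witnessed by a mixture. For hardness, take the schedule of Lemma~\ref{lem:sat}.

We first remove the temporary assumptions on $D$. If $g=\gcd(\alpha,\beta)>1$, build the schedule for $\alpha/g$ and $\beta/g$, multiply all tails and heads by $g$, and repeat every move $g$ times. During the last $g-1$ repetitions, the moving arrows are the only ones whose positions are not multiples of $g$. A run must therefore keep shifting the same arrows, and no new runs appear. For each further element of $D$, park two arrows of that weight at distinct positive multiples of $g$, far above the blocks. No run can move them relative to the origin.

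Next we add a prologue and an epilogue. In the prologue, all arrows start at position $0$ and are raised to their initial places one at a time, highest target first. For the epilogue, we return to the true origin and choose $w$ sufficiently large, but polynomially bounded. We raise the arrows one at a time, highest first and preserving their order within each weight, until the positions of weight $w+d$ are symmetric about $(w+d)/2$ for every $d\in D$. This is possible because each weight has an even number of arrows. All these moves shift single arrows, so every run follows them.

Let $m$ be the total number of moves and $n=2m$. The final configuration splits into mates. Joining the histories of mated arrows, as in the proof of Theorem~\ref{thm:general}, gives a mixture $H$ of pattern $D$ with $h=O(N)$. Its trajectory is the schedule. Two arrows of the schedule are equal only while neither has ever been raised. So no swap changes $H$, and $H$ has no simple obstruction. By Lemma~\ref{lem:step}, the admissible sequences for $\cM(H)$ are exactly the runs. By Theorem~\ref{thm:general} and Lemma~\ref{lem:sat}, $H$ is uniquely reconstructible if and only if $\varphi$ is unsatisfiable. This proves (i).

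For (ii), suppose that $t$ is guessed in register $v_1$, so that $t=1$ exactly when block $2$ is full. Immediately after this guess, insert two levels whose tails and heads are those that would result from probing an arrow of a full block $2$. This is well defined because full and empty blocks are alike. Let $M$ record the rows and columns of all levels, with the prologue and epilogue added as before. By Lemma~\ref{lem:step}, the admissible sequences for $M$ correspond to the runs with $t=1$. Hence $M$ comes from a mixture if and only if $\varphi$ is satisfiable. Since $h=O(N)$ in both reductions, (iii) follows too.

For (iv), build $H$ from a different program: guess all $R$ registers, test that adjacent registers are equal, and erase them all. This schedule has a run other than itself, and every such run reaches a level at which all registers are $1$. At that level each block has the content opposite to its scheduled one. So the run shares only the parked arrows with the schedule. Now suppose that a submixture $H_0$ is not uniquely reconstructible. It has no simple obstruction, so some $H_0'\sim H_0$ has a different trajectory. Replacing $H_0$ by $H_0'$ in $H$ gives a run other than the schedule, which contains the arrows of all members outside $H_0$ at every level. Hence $H_0$ contains every member formed from arrows of the blocks. There are at least $2R$ such members, and $R$ is arbitrarily large.
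\end{IEEEproof}

\section{Mixtures that can be uniquely reconstructed}\label{sec:unique}
Let $\cU(n)$ be the set of uniquely reconstructible strings of length $n$, and let $U(n,h)$ be the number of uniquely reconstructible mixtures. Clearly $U(n,h)\le|\cU(n)|^h$. In this section we find the range of $h$ in which this bound is asymptotically attained. We also need the set
\[
\cE(n)\triangleq\{\bs\in\{0,1\}^n:\wt(\bs_1^j)\ge\wt((\bs^*)_1^j)\text{ for all }j\},
\]
whose defining property is used for the codes in~\cite{YE}.

The \emph{shape} of $\bs$ consists of the differences $s_i-s_{n+1-i}$ for $i\le m$, together with the middle symbol if $n$ is odd. Let $\Lambda\triangleq\{i\le m:s_i=s_{n+1-i}\}$ and $N\triangleq m-|\Lambda|$. Let $X_1,\ldots,X_N$ be the partial sums of the nonzero differences. By Theorem~\ref{thm:special}, $\bs\in\cU(n)$ if and only if $X_i\ne0$ for $1\le i<N$. Also, $\bs\in\cE(n)$ if and only if all $X_i\ge0$. Both conditions depend only on the shape. So, given the shape of a uniform string from either set, the symbols $s_i$ with $i\in\Lambda$ are independent fair bits.

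We use three standard facts on the simple random walk~\cite[Ch.~III]{Feller}. If $\tau$ is its first return time to $0$, then $p_N\triangleq\Pr(\tau\ge N)\sim\sqrt{2/(\pi N)}$. The probability of staying nonnegative for $N$ steps has the same asymptotics. A walk started at $x\ne0$ avoids $0$ for $N$ steps with probability $O(|x|/\sqrt{N+1})$. For a uniform binary string, $N$ is binomial with mean $m/2$, and hence
\begin{equation}\label{eq:size}
|\cU(n)|\sim|\cE(n)|\sim2^n\sqrt{8/(\pi n)}.
\end{equation}

\subsection{Few Strings}
\begin{lemma}\label{lem:few}
Choose $h\le n^{1/4}$ strings independently and uniformly from $\cU(n)$, or from $\cE(n)$. With probability $1-O(h^2/\sqrt n+h^4\log n/n)$, their weights are distinct and their mixture is acyclic.
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:size} and the Chernoff bound, there is a constant $C$ such that each string has the following property with probability $1-O(n^{-2})$: every interval in $[1,m]$ of length $d\ge C\log n$ contains at least $d/4$ elements of $\Lambda$. Condition on shapes with this property. Put $\theta(d)=d^{-1/2}$ for $d\ge C\log n$, and $\theta(d)=1$ otherwise. The number of ones at the positions of $\Lambda$ in an interval of length $d$ takes any given value with probability $O(\theta(d))$. In particular, two strings have the same weight with probability $O(n^{-1/2})$. Note that $\sum_{d\le m}\theta(d)^2=O(\log n)$.

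Fix $j<m$. For the $i$th string, let $\xi_i$ and $\eta_i$ count the ones in $\Lambda\cap[1,j]$ and $\Lambda\cap(j,m]$, respectively. Up to constants determined by the shape, both of its particles have row $\xi_i$ and column $\xi_i+2\eta_i$. Suppose that $G_j$ has a cycle. Choose a reading for each of its edges, and let $v$ be the number of strings involved. By Lemma~\ref{lem:two}, $v\ge3$, and each of these strings is linked to another one by an equality of rows, and also by an equality of columns. A graph on $v$ vertices without isolated vertices contains a forest with $\lceil v/2\rceil$ edges.

If $v\le5$, there are $O(h^v)$ choices for the readings along the cycle. Expose first the $\xi_i$ along a forest of row equalities, and then the $\eta_i$ along a forest of column equalities. Each choice has probability $O\big((\theta(j)\theta(m-j))^{\lceil v/2\rceil}\big)$. One of $\theta(j),\theta(m-j)$ is $O(n^{-1/2})$. Summing over $j$ gives $O\big((h^4n^{-1}+h^5n^{-3/2})\log n\big)$.

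If $v\ge6$, traverse the cycle in pairs of edges sharing a column, and stop as soon as at least six strings have appeared. This gives $v'\in\{6,7\}$ strings connected by equalities, each of which occurs in a column equality. They have a spanning tree with at least $\lceil v'/2\rceil$ column equalities and $\lceil v'/2\rceil+2$ edges in all. There are $O(h^{v'})$ such trees, including the choices of readings. Expose the strings outward from a root. A column equality holds with conditional probability $O(n^{-1/2})$, and an equality of either kind with conditional probability $O(\theta(j))$. Summing over $j$ gives $O\big((h^6n^{-3/2}+h^7n^{-2})\log n\big)$.

For $h\le n^{1/4}$, both sums are $O(h^4\log n/n)$.
\end{IEEEproof}

\subsection{Many Strings}
Put $h_n\triangleq\lceil(n/\log n)^{1/4}\rceil$. Among $O(h_n)$ random strings, the weights are distinct with high probability. Nevertheless, ambiguities involving four strings already appear.

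\begin{lemma}\label{lem:many}
There is a constant $c>0$ such that, for all large $n$, a mixture of $4h_n$ independent uniform strings from $\cU(n)$ fails to be uniquely reconstructible with probability at least $c$.
\end{lemma}
\begin{IEEEproof}
Let $1\le j\le m/2$. Call a string \emph{$j$-good} if $j+1,j+2\in\Lambda$ and $\Lambda$ contains at least a quarter of each of the intervals $[1,j]$, $(m/2,m]$, and $(j,j']$ for $j<j'\le m/2$. Four $j$-good strings form a \emph{rectangle at $j$} if their symbols at positions $j+1,j+2$ are $10,01,10,01$, respectively, and the rows $a_i$ and columns $b_i$ of their particles at level $j$ satisfy
\begin{equation}\label{eq:rect}
a_1=a_2,\qquad a_3=a_4,\qquad b_2=b_3,\qquad b_4=b_1.
\end{equation}
Transposing these two symbols in all four strings changes only level $j+1$ of the trajectory. By \eqref{eq:rect}, it preserves the rows and columns at that level, so it preserves $\cM$. A modified string differs from the original string $\bs$. It also differs from $\bs^*$, because it has the same last $m$ symbols as $\bs$, so equality would force $\bs^*=\bs$. Hence a rectangle with four distinct weights is not uniquely reconstructible.

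Divide the strings into four groups of size $h_n$. Let $Z$ count the pairs consisting of a level $j$ and a rectangle at $j$ whose $i$th string lies in the $i$th group. By Lemma~\ref{lem:few} and the inequality $\Pr(Z>0)\ge(\Ex Z)^2/\Ex Z^2$, it suffices to show that $\Ex Z=\Omega(1)$ and $\Ex Z^2=O(1)$.

\emph{The first moment.} For a uniform subset $\Lambda$ of $[1,m]$, the probability of being $j$-good is $\Omega(1)$, uniformly in $j$. Indeed, the conditions are increasing events and so are positively correlated, and a random walk with positive drift stays nonnegative forever with positive probability. Conditioning on $\cU(n)$ multiplies the probability of each $\Lambda$ by at least $p_m2^n/|\cU(n)|=\Omega(1)$. So a uniform string from $\cU(n)$ is $j$-good and has $s_{j+1}s_{j+2}=10$ with probability $\Omega(1)$.

We claim that $\Ex[\,|X_i|\mid\tau\ge N]=O(\sqrt i)$ for $1\le i\le N$. If $i\le N/2$, the facts quoted above and optional stopping bound this expectation by
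\[
O\big(\Ex[X_i^2;\tau>i]\big)=O\big(\Ex\min(i,\tau)\big)=O(\sqrt i).
\]
If $i>N/2$, it is at most $\Ex|X_{\min(i,\tau)}|/p_N=1/p_N=O(\sqrt i)$. Given the shape, $\wt(\bs_1^j)-j/2$ is a centered binomial variable plus $X_i/2$, where $i=j-|\Lambda\cap[1,j]|$ and $X_0=0$. Likewise, $\wt(\bs)-n/2$ is twice a centered binomial variable plus $O(1)$. Their expected absolute values are therefore $O(\sqrt j)$ and $O(\sqrt n)$.

Let $Q(a,b)$ be the probability that the string is $j$-good, has $s_{j+1}s_{j+2}=10$, and has row $a$ and column $b$ at level $j$. By Markov's inequality, $Q$ has mass $\Omega(1)$ on a box with $O(\sqrt j)$ rows and $O(\sqrt n)$ columns. Since $j+1,j+2\in\Lambda$, replacing $10$ by $01$ does not change $Q$. Two applications of the Cauchy--Schwarz inequality show that four given strings form a rectangle at $j$ with probability
\[
\sum_{a,a',b,b'}Q(a,b)Q(a,b')Q(a',b')Q(a',b)=\Omega\Big(\frac1{jn}\Big).
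\]
Thus $\Ex Z=\Omega(h_n^4\log n/n)=\Omega(1)$.

\emph{The second moment.} Consider one quadruple at level $j$ and a second one at level $j'\ge j$. Put $d=j'-j+1$, so that $d\le j'\le n$. Let $J\subseteq\{1,2,3,4\}$ be the set of groups in which they use the same string. Condition on shapes that are good as required. For each string, the numbers of ones at the positions of $\Lambda$ in $[1,j]$, $(j,j']$ and $(j',m]$ are independent. Call them its first, middle and last counts.

Expose the first counts of the first quadruple, then its middle counts, and then the first and middle counts of the other strings. Finally expose the last counts, beginning with the first quadruple. The equalities \eqref{eq:rect} then contribute the following factors to the joint probability.
\begin{itemize}
\item Those of the first quadruple contribute $O(1/(jn))$, through its first and last counts.
\item An equality of the second quadruple with an index outside $J$ involves a new string, which occurs in no other equality of the same kind. It contributes $O(j'^{-1/2})$ for a row and $O(n^{-1/2})$ for a column.
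\item An equality of the second quadruple with both indices in $J$, combined with the same equality at level $j$, fixes the difference of two middle counts. Up to three such equalities form a forest, and each of these contributes $O(d^{-1/2})$.
\end{itemize}
We sum the factors of the second quadruple over its choices and over $j'$. If no equality lies within $J$, the sum is $O\big(h_n^4\sum_{j'}1/(j'n)\big)=O(1)$. If some equality lies within $J$ and $|J|\le3$, there are $O(h_n^2)$ choices. At least one column equality then has an index outside $J$, so the product of the four factors is $O(n^{-1/2}d^{-3/2})$, and the sum is $O(1)$. If $|J|=4$, the sum is $O(\sum_dd^{-3/2})=O(1)$. Therefore $\Ex Z^2=O\big(h_n^4\sum_j1/(jn)\big)=O(1)$.
\end{IEEEproof}

\begin{theorem}\label{thm:threshold}
Let $h=h(n)$. As $n\to\infty$,
\[
\frac{U(n,h)}{|\cU(n)|^h}\longrightarrow
\begin{cases}
1,&\text{if }h/(n/\log n)^{1/4}\to0,\\
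0,&\text{if }h/(n/\log n)^{1/4}\to\infty.
\end{cases}
\]
\end{theorem}
\begin{IEEEproof}
Strings from $\cU(n)$ with distinct weights have no simple obstruction. So the first case follows from Lemma~\ref{lem:few} and Theorem~\ref{thm:special}. In the second case, Lemma~\ref{lem:many}, applied to disjoint submixtures, bounds the ratio by $(1-c)^{\lfloor h/(4h_n)\rfloor}$.
\end{IEEEproof}

\section{Mutually equivalent mixtures}\label{sec:equiv}
Equation \eqref{eq:count} gives the size of each class $E(H)$. We now estimate the maximum $E_{n,h}$ of $|E(H)|$ over all mixtures of $h$ strings of length $n$. Define
\[
\mu_h\triangleq\max\prod_{i\in\mathbb Z}\binom{x_i+x_{i+1}}{x_i},
\]
where $(x_i)$ ranges over the sequences of nonnegative integers with sum $2h$.

\begin{theorem}\label{thm:max}
For every fixed $h$, we have $E_{n,h}=\Theta(\mu_h^{n/4})$.
\end{theorem}
\begin{IEEEproof}
Let $B$ be the number of ordered $2h$-tuples of strings of length $m$ whose prefix weights form $A_0,\ldots,A_m$. A mixture is determined by the first $m$ symbols of its readings and by its middle symbols, so $|E(H)|\le2^hB$.

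Fix $j<m$. For $c\in\{0,1\}$, let $x_{2a+c}$ count the strings with prefix weight $a$ at level $j$ and next symbol $c$. By \eqref{eq:step}, these numbers are determined by $A_j$ and $A_{j+1}$. The multiplicities of $a$ in these two multisets are $A_j(a)=x_{2a}+x_{2a+1}$ and $A_{j+1}(a)=x_{2a-1}+x_{2a}$. Put $V_j\triangleq\prod_aA_j(a)!$ and $Y_j\triangleq\prod_ix_i!$. The next symbols can be chosen in $V_j/Y_j$ ways, and
\[
\frac{V_jV_{j+1}}{Y_j^2}=\prod_i\binom{x_i+x_{i+1}}{x_i}\in[1,\mu_h].
\]
Consequently,
\begin{equation}\label{eq:B}
B=\prod_{j<m}\frac{V_j}{Y_j}=\sqrt{\frac{V_0}{V_m}}\prod_{j<m}\sqrt{\frac{V_jV_{j+1}}{Y_j^2}}\le\sqrt{(2h)!}\,\mu_h^{m/2}.
\end{equation}

For the lower bound, fix a sequence $(x_i)$ attaining $\mu_h$. For each $i$, take $x_i$ strings of length $m$ in which the running number of ones minus zeros alternates between $i$ and $i+1$, except during $O_h(1)$ initial and final steps. Use the final steps to give all $2h$ strings the same weight. Join them in pairs to form a mixture $H$, with middle symbols $0$ if $n$ is odd. Each of the $B$ tuples then gives a different mixture with the trajectory of $H$. All but $O_h(1)$ factors of the second product in \eqref{eq:B} equal $\sqrt{\mu_h}$, and $V_0\ge V_m$. Hence $|E(H)|\ge B\ge\mu_h^{m/2-O_h(1)}$.
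\end{IEEEproof}

\begin{example}
We have $\mu_1=2$, in agreement with~\cite{YE}. The next values are $\mu_2=9$ and $\mu_3=54$, attained by $(1,2,1)$ and $(1,2,2,1)$. Thus $\Theta(3^{n/2})$ pairs of strings can share their compositions, whereas modifying the two strings separately accounts for only $O(2^{n/2})$.
\end{example}

\section{Composition codes for mixtures}\label{sec:codes}
A \emph{joint composition code} is a family of multisets of $h$ strings of length $n$ on which $\cM$ is injective. The $h$ strings are chosen together, as in~\cite{Chen}. This differs from the model of~\cite{GPM}, where arbitrary codewords may be mixed.

\begin{construction}
Let $\cC(n,h)$ consist of all $h$-subsets of $\cE(n)$ that are acyclic and have $h$ distinct weights.
\end{construction}

\begin{corollary}
$\cC(n,h)$ is a joint composition code, and it can be decoded in time $\poly(n,h)$. If $h=o((n/\log n)^{1/4})$, then both $|\cC(n,h)|$ and the maximum size of a joint composition code are $(1+o(1))|\cE(n)|^h/h!$.
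\end{corollary}
\begin{IEEEproof}
Theorem~\ref{thm:special} recovers the trajectory. Each weight has two particles at each level. By the definition of $\cE(n)$, the larger row is the prefix weight of the corresponding string, and the smaller row is its suffix weight. This determines the string. The size of $\cC(n,h)$ follows from Lemma~\ref{lem:few}.

For any $\bs$, the pointwise maximum of the prefix weights of $\bs$ and $\bs^*$ defines a string whose suffix weights are their pointwise minimum. This string lies in $\cE(n)$ and has the same compositions as $\bs$. Hence $\cM$ takes at most $\binom{|\cE(n)|+h-1}{h}=(1+o(1))|\cE(n)|^h/h!$ values.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}
We extended the theory of unique reconstruction from prefix-suffix compositions to mixtures of arbitrary weights:
\begin{itemize}
\item for at most two weights, uniqueness is decided by single strings and pairs;
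\item for every pattern of three or more weights, no bounded number of strings suffices, and the problem is coNP-complete;
\item for random uniquely reconstructible strings, joint uniqueness has its threshold at $h\asymp(n/\log n)^{1/4}$.
\end{itemize}

Several problems remain. When the number of weights is unbounded, we do not know whether the time $2^{O(h\log h)}\poly(n)$ given by Theorem~\ref{thm:general} can be reduced to $2^{O(h)}\poly(n)$. We have not determined $E_{n,h}$ exactly for $h\ge2$, or given an efficient encoder for $\cC(n,h)$. It would also be interesting to treat larger alphabets.

\end{document}
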